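\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}

\title{Scalar curvature and small eigenvalues\\ of negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a closed manifold of dimension $n\ge 3$ that carries a
metric $g_0$ of negative sectional curvature. We will show that every
metric on $X$ with scalar curvature at least $-n(n-1)$ has at least
$c\,\vol(X,g_0)$ Laplace eigenvalues in
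$[0,\frac{(n-1)^2}{4}+\delta]$, where $c>0$ depends only on $n$,
$\delta$ and the curvature bounds of $g_0$. The threshold
$\frac{(n-1)^2}{4}$ and the linear dependence on the volume are
optimal.
\end{abstract}

\section{Introduction}

A basic question about scalar curvature is which comparison theorems
for the Ricci curvature remain true when only its trace $R$ is bounded
from below. One such theorem is the eigenvalue estimate of Cheng
\cite{cheng}. In the form given by Buser \cite{buser}, it says that
the Laplace eigenvalues $0=\lambda_0<\lambda_1\le\dots$ of a closed
manifold $M^n$ with $\ric\ge-(n-1)$ satisfy
$\lambda_k\le\frac{(n-1)^2}{4}+C(n)(k/\vol(M))^{2/n}$. So the number
of eigenvalues below $\frac{(n-1)^2}{4}+\delta$ is at least
proportional to the volume. The corresponding fact for regular graphs
is Serre's form of the Alon--Boppana theorem \cite{serre}.

A scalar curvature bound cannot give this without a topological
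hypothesis. Indeed, taking a product with a small round two-sphere
makes the scalar curvature of any closed manifold positive and does
not change its low eigenvalues. Under topological hypotheses, sharp
results are known for the bottom of the spectrum of noncompact
manifolds. They go back to Ono \cite{ono} and Davaux \cite{davaux}, see
also \cite[Section 3.13]{gromov}. The following is a special case of
a theorem of Wang and Zhu \cite{wangzhu}.

\begin{theorem}[Wang, Zhu]
\label{theorem-bottom}
Let $X^n$ be a closed manifold that admits a metric of negative
sectional curvature. If $g$ is any metric on $X$ with $R\ge-n(n-1)$,
then the bottom of the spectrum of its universal cover is at most
$\frac{(n-1)^2}{4}$.
\end{theorem}

Munteanu and Wang \cite{munteanuwang} proved such a bound for complete
three-manifolds, and there are further results for spin manifolds by
Bei and Cecchini \cite{bei} and by Liu \cite{liu}. At the other end of
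the spectrum, Gromov's conjectured bound for the simplicial volume in
terms of scalar curvature is the subject of the recent preprint
\cite{openai}. By Weyl's law, a lower volume bound controls
$\lambda_k$ as $k\to\infty$, but it does so for one metric at a time.

It is natural to ask whether the estimate for the eigenvalues of the
closed manifold itself survives. Theorem \ref{theorem-bottom} does not
answer this. It gives one test function on the cover, and this
function may descend to a constant on $X$. Cheng's proof uses disjoint
metric balls, and scalar curvature does not control those: even the
volume entropy comparison fails, by an example of Kazaras, Song and Xu
\cite{ksx}.

We will answer this question in all dimensions $n\ge3$. Denote by
$N_g(\lambda)$ the number of eigenvalues of $-\Delta_g$ in
$[0,\lambda]$, counted with multiplicity.

\begin{theorem}[Main Theorem]
\label{theorem-main}
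Let $(X,g_0)$ be a closed manifold of dimension $n\ge3$ with sectional
curvature $-b^2\le K\le-1$. Let $g$ be any metric on $X$ with
$R(g)\ge-n(n-1)$. Then for all $\delta\in(0,1]$,
$$N_g\Big(\frac{(n-1)^2}{4}+\delta\Big)\ \ge\
\exp(-C\delta^{-3/2})\,\vol(X,g_0),$$
where $C=C(n,b)$.
\end{theorem}

In place of balls we will use subsets of $X$ that are defined by the
harmonic measures of $g$ on the ideal boundary of $g_0$. On each of
them a Dirac operator with a potential will produce a test function.
The gradient of the potential is not small pointwise. It is small
relative to a Hardy inequality whose constant depends only on $n$, and
that turns out to be enough.

Section $2$ collects the standard facts that we need. In section $3$
we will prove a more general version of Theorem \ref{theorem-main},
show that it is sharp, and draw some consequences for Perelman's
operator $-4\Delta+R$.

\section{Preliminaries}

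All manifolds are connected. Throughout, $(X,g_0)$ is as in Theorem
\ref{theorem-main}, $\tilde X$ is its universal cover and
$\partial\tilde X$ is the ideal boundary. Distances, angles and
volumes in $X$ and $\tilde X$ refer to $g_0$. For $z\in\tilde X$ and
$\xi\in\tilde X\cup\partial\tilde X$, $\xi\ne z$, let
$\theta_z(\xi)\in T_z\tilde X$ be the unit vector pointing to $\xi$.
The map $\theta_z$ identifies $\partial\tilde X$ with the unit sphere.

Every orbit of $\pi_1(X)$ in $\partial\tilde X$ is dense. If
$\gamma_j\to\infty$ in $\pi_1(X)$, then for a subsequence there are
$\xi_\pm\in\partial\tilde X$ such that $\gamma_j\to\xi_+$ locally
uniformly on $(\tilde X\cup\partial\tilde X)\setminus\{\xi_-\}$. Any
two distinct boundary points are joined by a unique geodesic, and the
nearest point projection to a geodesic is $1$-Lipschitz. A general
reference for these spaces is \cite{bh}.

\begin{lemma}
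\label{lemma-angles}
A geodesic ray or line at distance $d$ from $z$ is seen from $z$ under
an angle of at most $4e^{-d}$. For a line $\ell$ we also have
$$|\theta_z(\ell(+\infty))+\theta_z(\ell(-\infty))|\ge2\tanh d.$$
\end{lemma}

\begin{proof}
We may assume $d>0$. Let $p$ be the point of the ray or line that is
closest to $z$, and let $q$ be any other point on it. The triangle
$zpq$ has angle at least $\pi/2$ at $p$. By comparison with the
hyperbolic plane, its angle at $z$ is at most the angle of parallelism
$2\arctan(e^{-d})\le2e^{-d}$, whose cosine is $\tanh d$. This gives
the first statement. For the second, take the inner product with
$\theta_z(p)$.
\end{proof}

Next we recall Dirac operators with a potential. On
$\Lambda^*\mathbb C^n$ consider $c(e)=e\wedge-\iota_e$ and $\hat
c(e)=e\wedge+\iota_e$, for $e\in\mathbb R^n$. The operators $\hat
c(e)$ are self-adjoint, satisfy $\hat c(e)^2=|e|^2$, and anticommute
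with every $c(e')$. The group $\mathrm{Spin}(n)$ acts through $c$ and
commutes with $\hat c$. On a spin manifold $Y^n$ we get an associated
graded bundle $\mathcal E=\mathcal E^+\oplus\mathcal E^-$, which is a
sum of copies of the spinor bundle. The $\hat c(e)$ are parallel
endomorphisms of $\mathcal E$. The Dirac operator $D$ of $\mathcal E$
satisfies
\begin{equation}
\label{equation-dirac}
D^2=\nabla^*\nabla+\frac R4,\qquad
D\hat c(u)+\hat c(u)D=\sum_ic(e_i)\hat c(\nabla_iu),
\end{equation}
for every smooth $u:Y\to\mathbb R^n$. If $u^{-1}(0)$ is compact,
$\deg u$ denotes the algebraic number of zeros of $u$.

\begin{theorem}[Index theorem for Callias type operators]
\label{theorem-index}
Let $Y$ be a complete spin manifold with bounded curvature. Assume
that $|u|\to1$ and $|\nabla u|\to0$ at infinity. Then for every $T>0$
the operator $D+T\hat c(u):W^{1,2}(\mathcal E^+)\to L^2(\mathcal E^-)$
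is Fredholm, with index $\pm\deg u$. In particular, if $\deg u\ne0$,
there is a nonzero smooth $\psi\in W^{1,2}(\mathcal E)$ with
$D\psi+T\hat c(u)\psi=0$.
\end{theorem}

This is a standard case of the relative index theorem, see
\cite{gromovlawson} and \cite{bunke}. By (\ref{equation-dirac}) the
square of the operator is uniformly positive outside a compact set.
So the index does not change if we increase $T$, or perturb $u$ on a
compact set to make its zeros nondegenerate. As $T\to\infty$ the index
localizes at the zeros as in \cite{witten}, and each zero contributes
the sign of $\det\nabla u$.

We will also use the refined Kato inequality. It is the source of the
sharp constant here, as it is in \cite{davaux} and \cite{wangzhu}. Put
$P_i=\nabla_i\psi+\frac1nc(e_i)D\psi$. Then $\sum_i c(e_i)P_i=0$, so
$|P_1|^2\le(n-1)\sum_{i\ge2}|P_i|^2$. Choosing $e_1$ in the direction
of $\nabla|\psi|$ we get, almost everywhere,
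\begin{equation}
\label{equation-kato}
|\nabla|\psi||\le\sqrt{\frac{n-1}{n}}\,|P|+\frac1n|D\psi|,\qquad
|P|^2=|\nabla\psi|^2-\frac1n|D\psi|^2.
\end{equation}

\section{Counting the small eigenvalues}

\begin{definition}
A closed $n$-manifold $M$ {\it spin dominates} $X$ if there are a
subgroup $\Gamma\subset\pi_1(X)$ of finite index, a normal covering
$\hat M\to M$ with deck group $\Gamma$ such that $\hat M$ is spin, and
a $\Gamma$-equivariant map $f:\hat M\to\tilde X$ of nonzero degree.
\end{definition}

Such a map $f$ is proper, so its degree is defined. The manifold $X$
spin dominates itself, even if it is not spin or not orientable,
because $\tilde X$ is contractible. If $X$ is oriented, so does every
closed spin manifold that maps to $X$ with nonzero degree. Theorem
\ref{theorem-main} is the case $M=X$, $a=0$ of the following theorem,
in which $a_n=\frac{4n}{n-1}$.

\begin{theorem}
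\label{theorem-general}
Assume that $M$ spin dominates $X$, and let $0\le a<a_n$. Let $g$ be a
metric on $M$ such that
\begin{equation}
\label{equation-hypothesis}
\int_M(a|\nabla\phi|^2+R\phi^2)\,dV_g\ge-n(n-1)\int_M\phi^2\,dV_g
\end{equation}
for all $\phi\in W^{1,2}(M)$. Put $\lambda_*=\frac{n(n-1)}{a_n-a}$.
Then for all $\delta\in(0,1]$,
$$N_g(\lambda_*+\delta)\ge\exp(-C\delta^{-3/2})\,\vol(X),$$
where $C=C(n,b,a)$.
\end{theorem}

Passing to a finite cover of $X$ increases its volume, so we may
assume $\Gamma=\pi_1(X)$. We give $\hat M$ the lift of $g$. All
gradients and Laplacians below are taken in the variable $x\in\hat M$.
The letter $C$ will denote constants that depend only on $n$, $b$ and
$a$.

\subsection{Harmonic measures on the ideal boundary}

We begin with a classical construction, due to Furstenberg
\cite{furstenberg} and Garnett \cite{garnett}.

\begin{claim}
\label{claim-measures}
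There are probability measures $\omega_x$ on $\partial\tilde X$, for
$x\in\hat M$, such that
\begin{enumerate}
\item $\omega_{\gamma x}=\gamma_*\omega_x$ for $\gamma\in\Gamma$, and
$x\mapsto\int\varphi\,d\omega_x$ is harmonic for every continuous
$\varphi$;
\item every $\omega_x$ has full support and has no atoms;
\item for every $z\in\tilde X$ we have
$|\int\theta_z\,d\omega_x-\theta_z(f(x))|\to0$ as $x\to\infty$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\omega^0_x$ correspond under $\theta_{f(x)}$ to the uniform
probability measure on the unit sphere. Let $p_t$ be the heat kernel
of $\hat M$. It has total mass one, since $\hat M$ has bounded
geometry. The probability measures
$$\omega^j_x=\frac1j\int_1^{j+1}\int_{\hat M}p_t(x,y)\,\omega^0_y\,
dV(y)\,dt$$
are equivariant. For continuous $\varphi$, the functions
$F_j(x)=\int\varphi\,d\omega^j_x$ are uniformly bounded together with
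their derivatives, and $|e^{t\Delta}F_j-F_j|\le\frac{2t}{j}
\sup|\varphi|$. Take a diagonal subsequence over a countable dense set
of $\varphi$. In the limit we get measures that satisfy $1$.

By Harnack's inequality, $\omega_x$ and $\omega_y$ are bounded by
multiples of each other, uniformly for $x,y$ in a compact set. So the
support of $\omega_x$ does not depend on $x$. It is then
$\Gamma$-invariant, and hence equal to $\partial\tilde X$.

For each $\xi$ the function $x\mapsto\omega_x(\{\xi\})$ is harmonic,
being a decreasing limit of nonnegative harmonic functions. These
functions take values in $[0,1]$, so they are uniformly Lipschitz.
Thus $\max_\xi\omega_x(\{\xi\})$ is continuous and $\Gamma$-invariant,
and it attains its maximum $\alpha$ at some $x_0$ and $\xi_0$. By the
maximum principle, $\omega_x(\{\xi_0\})=\alpha$ for all $x$. By
equivariance, every point in the infinite orbit of $\xi_0$ has
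$\omega_{x_0}$-measure $\alpha$. Hence $\alpha=0$, and $2$ holds.

Finally, let $x_j\to\infty$. Write $x_j=\gamma_jy_j$ with $y_j$ in a
compact set, and pass to a subsequence with limit points $\xi_\pm$ as
in section $2$. Since $\xi_-$ is not an atom of $\omega_{x_0}$, the
measures $(\gamma_j)_*\omega_{x_0}$ converge to the Dirac mass at
$\xi_+$. By Harnack's inequality so do the $\omega_{x_j}$. We also
have $f(x_j)=\gamma_jf(y_j)\to\xi_+$. This proves $3$.
\end{proof}

\subsection{A Hardy inequality for the moments}

In this subsection $z\in\tilde X$ is fixed. We identify $T_z\tilde X$
with $\mathbb R^n$, and regard $\omega_x$ as a measure on $S^{n-1}$ by
means of $\theta=\theta_z$.

Let $\mathcal P$ be the space of restrictions to $S^{n-1}$ of real
polynomials of degree at most two, and let $r=r(n)$ be its dimension.
Let $A(x)$ be the Gram matrix in $L^2(\omega_x)$ of a fixed basis of
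$\mathcal P$. By Claim \ref{claim-measures}, $A$ is positive definite
and $\Delta A=0$. In an orthonormal frame on $\hat M$ define
$$B_i=A^{-1/2}(\nabla_iA)A^{-1/2},\qquad w=\sum_i\tr(B_i^2).$$

\begin{lemma}
\label{lemma-hardy}
For every $\eta\in W^{1,2}(\hat M)$ we have
$\int w\eta^2\le4r\int|\nabla\eta|^2$.
\end{lemma}

\begin{proof}
Let $F=\log\det A$. Since $\Delta A=0$, we have $\Delta F=-w$. Also
$|\nabla F|^2=\sum_i(\tr B_i)^2\le rw$. If $\eta$ has compact support,
then
$$\int w\eta^2=2\int\eta\langle\nabla\eta,\nabla F\rangle\le
2\sqrt r\Big(\int w\eta^2\Big)^{1/2}
\Big(\int|\nabla\eta|^2\Big)^{1/2}.$$
The general case follows by density and Fatou's lemma.
\end{proof}

The weight $w$ controls the derivatives of the moments. If
$p,q\in\mathcal P$ have coefficient vectors $\alpha,\beta$, then
$\nabla_i\int pq\,d\omega_x=\langle
A^{1/2}\alpha,B_iA^{1/2}\beta\rangle$. Therefore
\begin{equation}
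\label{equation-one}
\Big|\nabla\int pq\,d\omega_x\Big|\le\sqrt w\,
\|p\|_{L^2(\omega_x)}\|q\|_{L^2(\omega_x)}.
\end{equation}
Now let $p(\theta,\theta')$ and $q(\theta,\theta')$ be vector valued,
with components in $\mathcal P\otimes\mathcal P$. The Leibniz rule,
(\ref{equation-one}) in each variable and the Cauchy--Schwarz
inequality give
\begin{equation}
\label{equation-two}
\Big|\nabla\iint\langle p,q\rangle\,d\omega_xd\omega_x\Big|\le2\sqrt w\,
\|p\|_{L^2(\omega_x\otimes\omega_x)}\|q\|_{L^2(\omega_x\otimes\omega_x)}.
\end{equation}

We will need the mean and the variance of $\omega_x$,
$$m=\int\theta\,d\omega_x,\qquad
\tau=1-|m|^2=\frac12\iint|\theta-\theta'|^2d\omega_xd\omega_x.$$
We will also need the mean and the variance of the midpoint
$\mu=\frac12(\theta+\theta')$ of a random chord, where chords are
weighted by their squared length:
$$d\nu_x=\frac{|\theta-\theta'|^2}{2\tau}\,d\omega_xd\omega_x,\qquad
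v=\int\mu\,d\nu_x,\qquad h=\int|\mu-v|^2d\nu_x.$$
Since $\omega_x$ has full support, $\tau>0$ and $h>0$. The reason for
introducing $v$ is that $\omega_x$ may be close to a sum of two point
masses. In that case $m$ depends strongly on the two weights, while
$v$ does not.

\begin{lemma}
\label{lemma-moments}
We have $\langle m,v\rangle\ge0$ and
$$|\nabla m|\le\sqrt{w\tau},\qquad|\nabla\tau|\le\sqrt w\,\tau,\qquad
|\nabla v|\le2\sqrt{wh},\qquad|\nabla h|\le3\sqrt w\,h.$$
\end{lemma}

\begin{proof}
Since $|\theta-\theta'|^2=2-2\langle\theta,\theta'\rangle$ is
symmetric, $\tau v=m-\int\langle\theta,m\rangle\theta\,d\omega_x$. So
$\tau\langle m,v\rangle=|m|^2-\int\langle\theta,m\rangle^2d\omega_x\ge0$.

We prove the estimates at a point $x_0$. Put $\bar m=m(x_0)$ and $\bar
v=v(x_0)$. For the first, apply (\ref{equation-one}) to
$p=\theta_j-\bar m_j$ and $q=1$, and sum the squares over $j$. For the
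second, write
$$\tau=\int|\theta-\bar m|^2d\omega_x-|m-\bar m|^2.$$
The last term has zero gradient at $x_0$, and we apply
(\ref{equation-one}) to $p=q=\theta_j-\bar m_j$.

Next let $p=\theta-\theta'$ and $q_j=(\mu_j-\bar v_j)(\theta-\theta')$.
Their components lie in $\mathcal P\otimes\mathcal P$, and
$$v_j-\bar v_j=\frac1{2\tau}\iint\langle p,q_j\rangle\,
d\omega_xd\omega_x,\qquad
h=\frac1{2\tau}\sum_j\iint|q_j|^2d\omega_xd\omega_x-|v-\bar v|^2.$$
At $x_0$ the first integral vanishes, $\|p\|^2=2\tau$ and
$\sum_j\|q_j\|^2=2\tau h$. So (\ref{equation-two}) gives $|\nabla
v|^2\le4wh$, and also $|\nabla h|\le2\sqrt
w\,h+h|\nabla\tau|/\tau\le3\sqrt w\,h$.
\end{proof}

We can now define the potential. Fix $\epsilon\in(0,\frac12]$ and put
$s=\epsilon^2e^{-2/\epsilon}$. Choose a smooth function
$\chi:(0,\infty)\to[0,1]$ with $\chi=1$ on $(0,s]$, $\chi=0$ on
$[\epsilon^2,\infty)$ and $|t\chi'(t)|\le\epsilon$. Let
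$\sigma=h/|v|^2\in(0,\infty]$, and set
$$u=\chi(\tau)\,m+(1-\chi(\tau))\,\chi(\sigma)\frac{v}{|v|}.$$
The second term vanishes near the zeros of $v$, so $u:\hat
M\to\mathbb R^n$ is smooth.

\begin{lemma}
\label{lemma-potential}
The map $u$ has the following properties.
\begin{enumerate}
\item $|\nabla u|\le10\,\epsilon\sqrt w$.
\item $|u|^2\ge\frac13$ at every point where $\tau\le s$ or
$\sigma\le s$.
\item $|u|\to1$ and $|\nabla u|\to0$ at infinity, and $\deg u\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{lemma-moments}. We have
$|\nabla\chi(\tau)|\le\epsilon\sqrt w$, and this gradient multiplies a
vector of length at most $2$. Where $\tau\le\epsilon^2$ we have
$|\nabla m|\le\epsilon\sqrt w$. Where $\sigma\le\epsilon^2$ we have
$|\nabla v|/|v|\le2\epsilon\sqrt w$, and so
$$\Big|\nabla\frac v{|v|}\Big|\le2\epsilon\sqrt w,\qquad
|\nabla\chi(\sigma)|\le\epsilon|\nabla\log\sigma|\le
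\epsilon(3+4\epsilon)\sqrt w\le5\epsilon\sqrt w.$$
Adding these gives $1$.

Since $\langle m,v\rangle\ge0$, and $|m|^2\ge\frac34$ where
$\chi(\tau)\ne0$, we have
$$|u|^2\ge\tfrac34\chi(\tau)^2+(1-\chi(\tau))^2\chi(\sigma)^2.$$
This is at least $\frac38$ if $\chi(\tau)=1$ or $\chi(\sigma)=1$, which
gives $2$.

By part $3$ of Claim \ref{claim-measures}, $\tau\to0$ at infinity. So
$u=m$ outside a compact set, and $|u|\to1$. The gradient estimate for
the positive harmonic functions $\int p^2d\omega_x$ shows that $w$ is
bounded. (This bound depends on $g$, and we use it only here.) Hence
$|\nabla m|\le\sqrt{w\tau}\to0$. Outside a compact set $u$ has
positive inner product with $\exp_z^{-1}\circ f$, again by Claim
\ref{claim-measures}. A linear homotopy shows that $\deg u=\pm\deg
f\ne0$.
\end{proof}

\subsection{The volume of the exceptional sets}

We now let $z$ vary. The quantities $\tau$ and $\sigma$ are continuous
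functions of $(x,z)\in\hat M\times\tilde X$, and they are invariant
under the diagonal action of $\Gamma$. By Lemma \ref{lemma-potential},
the potential that belongs to $z$ can be small at $x$ only if $z$ lies
in
$$\mathcal B_x=\{z\in\tilde X:\ \tau(x,z)>s\ \text{ and }\
\sigma(x,z)>s\}.$$
We have no bound on the diameter of $\mathcal B_x$. If $\omega_x$ is
close to a sum of two point masses, then $\mathcal B_x$ may follow a
long geodesic. We will show that it is then very thin. This is the
only place where we need $n\ge3$. A similar compensation is behind the
Jacobian estimate for the barycenter map of Besson, Courtois and
Gallot \cite{bcg}.

\begin{lemma}
\label{lemma-volume}
$\vol(\mathcal B_x)\le e^{C/\epsilon}$ for every $x\in\hat M$.
\end{lemma}

\begin{proof}
We drop the index $x$. Define $L>0$ by $16e^{-2L}=s$. We will first
estimate the part of $\mathcal B$ that lies in the $L$-neighbourhood
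$U(\ell)$ of a unit speed geodesic line $\ell$.

For $\xi\in\partial\tilde X\setminus\{\ell(\pm\infty)\}$ let
$\ell(t_\xi)$ be the foot of the perpendicular from $\xi$ to $\ell$.
Since $\omega$ has no atoms, the function
$$H(t)=\int e^{-2|t-t_\xi|}\,d\omega(\xi)$$
satisfies $0\le H\le1$ and $\int_{\mathbb R}H\,dt=1$.

Let $z\in\tilde X$ project to $\ell(t)$, and let $d=\dist(z,\ell)$. Put
$\theta_\pm=\theta_z(\ell(\pm\infty))$ and
$\mu_\ell=\frac12(\theta_++\theta_-)$. Suppose $t_\xi\ge t$. The rays
from $\ell(t_\xi)$ to $\xi$ and to $\ell(+\infty)$ both project into
$\ell([t_\xi,\infty))$. So they are at distance at least $t_\xi-t$
from $z$. By Lemma \ref{lemma-angles},
$$|\theta_z(\xi)-\theta_+|\le\kappa(\xi),\qquad\text{where }\
\kappa(\xi)=8e^{-|t-t_\xi|}.$$
If $t_\xi<t$, the same holds with $\theta_-$ in place of $\theta_+$.

Take two boundary points $\xi,\xi'$ with directions $\theta,\theta'$,
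and write $\kappa=\kappa(\xi)$, $\kappa'=\kappa(\xi')$. If $t_\xi$ and
$t_{\xi'}$ are on the same side of $t$, then
$|\theta-\theta'|\le\kappa+\kappa'$. If they are on opposite sides,
then $|\mu-\mu_\ell|\le\frac12(\kappa+\kappa')$. In both cases
$|\theta-\theta'|\,|\mu-\mu_\ell|\le2(\kappa+\kappa')$. We square this
and integrate to get
$$h+|v-\mu_\ell|^2=\int|\mu-\mu_\ell|^2d\nu\le\frac{512}{\tau}H(t).$$
If $z\in\mathcal B$, then $\tau>s$ and $|v|^2<h/s$. By Lemma
\ref{lemma-angles},
$$\tanh d\le|\mu_\ell|\le|v|+|v-\mu_\ell|\le\frac{46}{s}\sqrt{H(t)}.$$
If also $z\in U(\ell)$, then $d\le(1+L)\tanh
d\le46(1+L)s^{-1}\sqrt{H(t)}$.

In cylindrical coordinates around $\ell$, the bound $K\ge-b^2$ implies
that the volume density at distance $\rho$ is at most
$\cosh(b\rho)(\sinh(b\rho)/b)^{n-2}\le e^{(n-1)b\rho}\rho^{n-2}$, see
\cite{hk}. Since $n\ge3$, we have $H^{(n-1)/2}\le H$. Therefore
\begin{equation}
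\label{equation-tube}
\vol(\mathcal B\cap U(\ell))\le Ce^{(n-1)bL}
\Big(\frac{1+L}{s}\Big)^{n-1}\int_{\mathbb R}H^{\frac{n-1}{2}}dt
\le Cs^{-C}.
\end{equation}

Now we choose the line at random. For $\omega\otimes\omega$-almost
every pair we have $\xi\ne\xi'$, and we let $\ell_{\xi\xi'}$ be the
line with these ends. Let $\beta(z)$ be the measure of the set of
pairs for which $z\in U(\ell_{\xi\xi'})$. For the remaining pairs
$|\theta-\theta'|\le4e^{-L}$, by Lemma \ref{lemma-angles}. So for
$z\in\mathcal B$,
$$2s<\iint|\theta-\theta'|^2d\omega\,d\omega\le4\beta(z)+16e^{-2L}
=4\beta(z)+s.$$
By Fubini's theorem and (\ref{equation-tube}),
$$\frac s4\,\vol(\mathcal B)\le\iint\vol(\mathcal B\cap
U(\ell_{\xi\xi'}))\,d\omega(\xi)\,d\omega(\xi')\le Cs^{-C}.$$
Since $s\ge e^{-4/\epsilon}$, the lemma follows.
\end{proof}

\subsection{Test functions from the Dirac operator}

So far we have not used the scalar curvature of $g$. We will bring it
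in now and complete the proof of Theorem \ref{theorem-general}.

For $z\in\tilde X$ let $\Omega_z\subset M$ be the image of the open set
$\{x\in\hat M:z\in\mathcal B_x\}$. It depends only on the image of $z$
in $X$, so we may index these sets by $z\in X$. The set
$\{(y,z):y\in\Omega_z\}$ is open in $M\times X$. Its slice over $y\in
M$ is the image in $X$ of $\mathcal B_x$, where $x$ is any lift of
$y$. By Lemma \ref{lemma-volume},
\begin{equation}
\label{equation-overlap}
\vol\{z\in X:y\in\Omega_z\}\le e^{C/\epsilon}\qquad
\text{for all }y\in M.
\end{equation}
The rest of the argument has three steps.

\begin{step}
\label{step-spinor}
For every $z$ there is $\phi\in W^{1,2}(M)$ such that
$$\int_M\phi^2=1,\qquad
\int_M|\nabla\phi|^2\le\lambda_*+C_1\epsilon^{2/3},\qquad
\int_{M\setminus\Omega_z}\phi^2\le C_1\epsilon^{2/3},$$
where $C_1=C_1(n,a)\ge1$.
\end{step}

\begin{proof}
Let $u$ be the potential that belongs to $z$, and let
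$T=\epsilon^{1/3}$. By Lemma \ref{lemma-potential} and Theorem
\ref{theorem-index}, there is a $W^{1,2}$ section $\psi$ on $\hat M$
with $D\psi=-T\hat c(u)\psi$ and $\|\psi\|_{L^2}=1$. Put $\eta=|\psi|$
and $E=\int_{\hat M}|\nabla\eta|^2$. Define $\phi$ on $M$ by
$$\phi(y)^2=\sum_{\gamma\in\Gamma}\eta(\gamma x)^2,$$
where $x$ is a lift of $y$. Then $\int_M\phi^2=1$. By the
Cauchy--Schwarz inequality, $\phi\in W^{1,2}(M)$ and
$\int_M|\nabla\phi|^2\le E$.

Apply the second identity in (\ref{equation-dirac}) to $\psi$ and take
the $L^2$ product with $\psi$. We may integrate by parts, because
$\hat M$ is complete and $u$, $\nabla u$ are bounded. The left hand
side becomes $2\,\mathrm{Re}\langle D\psi,\hat
c(u)\psi\rangle_{L^2}=-2T\int|u|^2\eta^2$. Using Lemma
\ref{lemma-potential} and then Lemma \ref{lemma-hardy}, we get
$$2T\int|u|^2\eta^2\le\sqrt n\int|\nabla u|\,\eta^2\le
10\sqrt n\,\epsilon\Big(\int w\eta^2\Big)^{1/2}\le
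20\sqrt{nr}\,\epsilon\sqrt E.$$
Since $|D\psi|=T|u|\eta$, this gives
\begin{equation}
\label{equation-localized}
\int|u|^2\eta^2\le C\epsilon^{2/3}\sqrt E,\qquad
\|D\psi\|_{L^2}\le C\epsilon^{2/3}E^{1/4}.
\end{equation}

By (\ref{equation-hypothesis}), $\int_{\hat M}R\eta^2=\int_MR\phi^2\ge
-n(n-1)-aE$. So the Lichnerowicz formula in (\ref{equation-dirac}),
together with the identity in (\ref{equation-kato}), yields
$$\|P\|_{L^2}^2\le\frac{n-1}{n}\|D\psi\|_{L^2}^2+\frac{n(n-1)+aE}{4}.$$
We insert this in the Kato inequality (\ref{equation-kato}) and obtain
\begin{equation}
\label{equation-energy}
\sqrt E\le\Big(\frac{n(n-1)+aE}{a_n}\Big)^{1/2}+\|D\psi\|_{L^2}.
\end{equation}
Since $a<a_n$, (\ref{equation-localized}) and (\ref{equation-energy})
imply $E\le C(n,a)$. Squaring (\ref{equation-energy}) then gives
$(a_n-a)E\le n(n-1)+C\epsilon^{2/3}$, which is the energy bound.

Finally, $|u|^2\ge\frac13$ at every point of $\hat M$ that lies over
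$M\setminus\Omega_z$. Hence $\int_{M\setminus\Omega_z}\phi^2\le3\int
|u|^2\eta^2\le C\epsilon^{2/3}$.
\end{proof}

Let $\delta\in(0,1]$ be given. Put $\lambda=\lambda_*+\delta$ and
$\alpha=\frac{\delta}{8(\lambda_*+1)}$, and choose $\epsilon$ so that
$C_1\epsilon^{2/3}=\alpha$. Then $\epsilon\le\frac12$. Let
$N=N_g(\lambda)$, and let $\varphi_0,\dots,\varphi_{N-1}$ be
orthonormal eigenfunctions for the eigenvalues in $[0,\lambda]$.

\begin{step}
\label{step-mass}
For every $z$ we have $\sum_{j<N}\int_{\Omega_z}\varphi_j^2\ge\alpha$.
\end{step}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(M)$ to the span of the
$\varphi_j$, and let $\phi$ be the function from Step
\ref{step-spinor}. We have
$\lambda\|\phi-\Pi\phi\|^2\le\int|\nabla\phi|^2\le\lambda_*+\delta/2$.
So $\|\Pi\phi\|^2\ge\frac{\delta}{2\lambda}\ge4\alpha$. On the other
hand,
$$\|\Pi\phi\|\le\|\Pi(1_{\Omega_z}\phi)\|+
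\|1_{M\setminus\Omega_z}\phi\|\le
\Big(\sum_{j<N}\int_{\Omega_z}\varphi_j^2\Big)^{1/2}+\sqrt\alpha,$$
where we applied the Cauchy--Schwarz inequality to each coefficient
$\int_{\Omega_z}\phi\varphi_j$.
\end{proof}

\begin{step}
$N\ge\exp(-C\delta^{-3/2})\,\vol(X)$.
\end{step}

\begin{proof}
Integrate the inequality of Step \ref{step-mass} over $z\in X$. By
Fubini's theorem and (\ref{equation-overlap}),
$$\alpha\,\vol(X)\le\sum_{j<N}\int_M\varphi_j(y)^2\,
\vol\{z\in X:y\in\Omega_z\}\,dV_g(y)\le e^{C/\epsilon}N.$$
Since $\alpha\ge\delta/C$ and $1/\epsilon\le C\delta^{-3/2}$, the
estimate follows.
\end{proof}

This proves Theorem \ref{theorem-general}, and with it Theorem
\ref{theorem-main}.

\subsection{Sharpness and some consequences}

\begin{remark}
\label{remark-sharp}
In Theorem \ref{theorem-main} we cannot replace $\frac{(n-1)^2}{4}$ by
a smaller number, or $\vol(X,g_0)$ by a function of the volume that
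grows faster than linearly.
\end{remark}

\begin{proof}
A closed hyperbolic $n$-manifold has residually finite fundamental
group. So it has a tower of finite normal covers $X_j$ whose
fundamental groups have trivial intersection. Take $g=g_0$ on $X_j$.
By \cite{donnelly}, the spectral counting measures divided by
$\vol(X_j)$ converge to the spectral measure of $\mathbb H^n$. That
measure is locally finite, has no atoms and is supported in
$[\frac{(n-1)^2}{4},\infty)$. Hence $N_g(\lambda)=O(\vol(X_j))$ for
every $\lambda$, and $N_g(\frac{(n-1)^2}{4})=o(\vol(X_j))$.
\end{proof}

We can restate the main theorem as a bound on individual eigenvalues.

\begin{corollary}
\label{corollary-eigenvalues}
Under the assumptions of Theorem \ref{theorem-main} there is
$C'=C'(n,b)$ such that for $1\le k\le\vol(X,g_0)/C'$,
$$\lambda_k(g)\le\frac{(n-1)^2}{4}+
C'\Big(\log\frac{\vol(X,g_0)}{k}\Big)^{-2/3}.$$
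\end{corollary}

\begin{proof}
Define $\delta$ by $C\delta^{-3/2}=\frac12\log(\vol(X)/k)$. If $C'$ is
large, then $\delta\le1$, and Theorem \ref{theorem-main} gives
$N_g(\frac{(n-1)^2}{4}+\delta)\ge\sqrt{k\,\vol(X)}>k$.
\end{proof}

In particular, let $X_j$ be closed hyperbolic $n$-manifolds whose
volumes tend to infinity, and let $g_j$ be any metrics on them with
$R\ge-n(n-1)$. Then $\limsup\lambda_1(g_j)\le\frac{(n-1)^2}{4}$. By
Cheeger's inequality, their Cheeger constants are at most $n-1+o(1)$.

The first part of the next corollary needs no curvature assumption on
$g$. Let $\Lambda(g)$ be the lowest eigenvalue of $-4\Delta+R$, which
is Perelman's $\lambda$-functional \cite{perelman}.

\begin{corollary}
Let $(X,g_0)$ be as in Theorem \ref{theorem-main}.
\begin{enumerate}
\item For every $\delta>0$ there is $c=c(n,b,\delta)>0$ such that every
metric $g$ on $X$ satisfies
$\lambda_k(g)\le(\frac{n-1}{4}+\delta)|\Lambda(g)|$ for all
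$k<c\,\vol(X,g_0)$.
\item For $0<a<\frac{4n}{n-1}$ there is $c=c(n,b,a)>0$ such that for
every metric of constant scalar curvature on $X$, the operator
$-a\Delta+R$ has at least $c\,\vol(X,g_0)$ negative eigenvalues. This
is false for $a\ge\frac{4n}{n-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{gromovlawson}, $X$ has no metric of nonnegative scalar
curvature. So the conformal Laplacian $-\frac{4(n-1)}{n-2}\Delta+R$ of
any metric has a negative eigenvalue, and hence $\Lambda(g)<0$. For
$1$, scale $g$ so that $\Lambda(g)=-n(n-1)$, and apply Theorem
\ref{theorem-general} with $a=4$. In this case
$\lambda_*=\frac{n-1}{4}|\Lambda(g)|$.

For $2$, scale $g$ so that $R=-n(n-1)$. The eigenvalues of the
operator are $a\lambda_k-n(n-1)$. We have
$n(n-1)/a>\frac{(n-1)^2}{4}$ exactly when $a<\frac{4n}{n-1}$. So the
first assertion follows from Theorem \ref{theorem-main}, and the
second from the proof of Remark \ref{remark-sharp}.
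\end{proof}

In summary, on a closed negatively curved manifold a lower scalar
curvature bound alone forces as many eigenvalues near Cheng's
threshold as the Ricci bound forces for $g_0$, up to a constant
factor. Our argument covers the range $k\le c\,\vol(X,g_0)$. It does
not give the term of order $k^{2/n}$ in Buser's estimate for larger
$k$, and we do not claim that the logarithmic rate in Corollary
\ref{corollary-eigenvalues} is optimal. We also leave open whether
Theorem \ref{theorem-main} holds for every closed manifold, with the
simplicial volume in place of $\vol(X,g_0)$.

\end{document}
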